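\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\CM}{\mathscr{H}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\dimP}{\dim_{\mathcal P}}
\newcommand{\dimB}{\overline{\dim}_{\mathcal B}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Fractal dimensions without Malliavin calculus]{Fractal dimensions of
rough differential equations without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lou and Ouyang on the Hausdorff
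dimension of the sample paths and level sets of an elliptic equation driven by
a fractional Brownian motion with Hurst parameter $H>\frac14$. We add a
piecewise linear path to the noise, describe its effect on the solution by an
ordinary differential equation, and average with the Cameron--Martin formula.
No density estimate and no moment bound for the solution or its Jacobian is
needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rough paths theory solves a differential equation driven by an irregular signal
one sample path at a time. When the equation is elliptic, the solution looks on
small scales like a linear image of the signal, and one expects the two to have
the same fractal dimensions. We consider
\begin{equation}\label{sde}
X_t=x+\int_0^tV_0(X_s)\,ds+\sum_{i=1}^d\int_0^tV_i(X_s)\,dB^i_s,
\qquad t\in[0,1].
\end{equation}
Here $x\in\R^d$, the process $B$ is a $d$-dimensional fractional Brownian motion
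with Hurst parameter $H\in(\frac14,1)$, and the vector fields $V_0,\dots,V_d$ on
$\R^d$ are smooth and bounded, with bounded derivatives of all orders. The
following condition is in force throughout.

\begin{assumption}\label{elliptic}
The $d\times d$ matrix $V=(V_1,\dots,V_d)$ satisfies
$V(z)V(z)^*\ge\lambda\,\mathrm{Id}$ for some $\lambda>0$ and all $z\in\R^d$.
\end{assumption}

Our purpose is to give a simple proof of the main theorem of Lou and Ouyang
\cite{LO}.

\begin{theorem}\label{main}
Almost surely,
\[
\dimH X([0,1])=\min\Big\{d,\frac1H\Big\}.
\]
Moreover, let $y\in\R^d$, $\epsilon\in(0,1)$ and
$L_y=\{t\in[\epsilon,1]:X_t=y\}$.
\begin{itemize}
\item[(i)] If $dH>1$, then $L_y$ is almost surely empty.
\item[(ii)] If $dH<1$, then $\dimH L_y=\dimP L_y=1-dH$ with positive probability.
\end{itemize}
\end{theorem}

Here $\dimH$ and $\dimP$ are the Hausdorff and packing dimensions. The upper
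bound in (ii) holds almost surely, so a countable union extends (i) and (ii) to
the time interval $(0,1]$. We also recover the dimension of the graph of $X$,
which was found in \cite{LO} as well.

The proof in \cite{LO} rests on upper bounds for the densities of $X_t-X_s$ and
$(X_s,X_t)$ and on the strict positivity of the density of $X_t$. These come from
the work of Baudoin, Nualart, Ouyang and Tindel \cite{BNOT}. They require
conditional integration by parts, estimates of higher Malliavin derivatives and
of inverse Malliavin matrices, and the integrability theorem of Cass, Litterer
and Lyons \cite{CLL}. The same tools give $n$-point density bounds in \cite{LO2}.
For later results on the occupation measure of $X$, see \cite{RT,SSV,HTV}. We
know of no earlier proof of Theorem \ref{main} that avoids Malliavin calculus.

Our starting point is that densities are more than the theorem needs. It is
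enough to estimate probabilities of small balls on the event that the rough path
norm of $B$ is at most $M$. On this event the flow of \eqref{sde} obeys
deterministic bounds. Add to the noise a ramp that rises by $a\in\R^d$ during a
short interval of length $\delta$. By ellipticity, the solution at the end of the
interval moves by an amount comparable to $|a|$. The ramp has bounded
Cameron--Martin norm for $|a|\le\delta^H$, and only a fraction
$O(r^d\delta^{-dH})$ of these $a$ can put the solution in a given ball of radius
$r$. This is the upper bound, Theorem \ref{upper}. For the lower bound, Theorem
\ref{lower}, we steer each sample path to the point $y$. These estimates are
weaker than the density bounds of \cite{BNOT,LO}, which we do not reprove, but
they give all of Theorem \ref{main}.

The ingredients have precedents. Slicing a Gaussian measure along finitely many
Cameron--Martin directions is the stratification method of \cite{DLS}. Lemma
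\ref{ode} is the Doss--Sussmann type flow decomposition, used for rough equations
by Riedel and Scheutzow \cite{RS}; its linearization is the formula for the
Malliavin derivative in \cite{CFV}. Reaching a point by a nondegenerate control
is the idea behind the positivity criterion of Ben Arous and L\'eandre \cite{BL},
see also \cite{BNOT,IP}. The passage from probability estimates to dimensions is
classical \cite{Kahane,Xiao}, and there we follow the same route as \cite{LO}.

Section 2 states the standard facts that we use about rough flows and Gaussian
shifts; none of them involves ellipticity. Section 3 proves the two small ball
estimates, and Section 4 deduces Theorem \ref{main}.

\section{Preliminary material}

We realize $B$ as the canonical process on the space $\Omega$ of continuous paths
$\omega:[0,1]\to\R^d$ with $\omega_0=0$. A \emph{piecewise linear} path is always
an element of $\Omega$ with finitely many pieces. We write $|\cdot|$ for
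Euclidean and operator norms, and $\vol$ for Lebesgue measure.

\subsection{Rough paths and flows}
Fix $\alpha<H$ so close to $H$ that
$N:=\lfloor1/\alpha\rfloor=\lfloor1/H\rfloor$. We use three facts from the
book \cite{FV}.

\smallskip\noindent
\textbf{(R1) The lift} (\cite{CQ}, \cite[Chapter 15]{FV}).
There is a sequence of partitions of $[0,1]$, with mesh tending to zero, such
that for almost every $\omega$ the step-$N$ signatures of the piecewise linear
interpolations $\omega^k$ converge in the $\alpha$-H\"older rough path metric.

Let $\Omega_\infty$ be the Borel set of all $\omega$ for which this convergence
holds. For an integer $M\ge1$, let $\Omega_M\subset\Omega_\infty$ be the set where
the limit has homogeneous $\alpha$-H\"older norm at most $M$. Thus
$\Omega_M\uparrow\Omega_\infty$ and $\PP(\Omega_\infty)=1$.

\smallskip\noindent
\textbf{(R2) Translation} (\cite[Section 9.4]{FV}).
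If $h$ is piecewise linear, then $\Omega_M+h\subset\Omega_{M'}$, where $M'<\infty$
depends only on $M$ and on an upper bound for $\|\dot h\|_\infty$. Indeed,
$h^k\to h$ in $\beta$-H\"older norm for every $\beta<1$. For $\beta$ close to $1$,
translation of an $\alpha$-H\"older rough path by a $\beta$-H\"older path is
jointly continuous and bounded on bounded sets.

\smallskip\noindent
\textbf{(R3) The flow} (\cite[Section 11.2 and Theorems 10.14, 10.26]{FV}).
For $\omega\in\Omega_\infty$, equation \eqref{sde} generates a flow of smooth
diffeomorphisms $\Phi_t$ of $\R^d$, with spatial derivatives continuous in
$(t,z)$, and $X_t(\omega)=\Phi_t(x)$. If $\Phi^k$ is the flow of the ordinary
differential equation driven by $\omega^k$, then $\Phi^k_t$, $D\Phi^k_t$ and
$(\Phi^k_t)^{-1}$ converge to $\Phi_t$, $D\Phi_t$ and $\Phi_t^{-1}$, locally
uniformly in $(t,z)$. There is a constant $C_M$ such that, for all
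$\omega\in\Omega_M$, $s,t\in[0,1]$ and $z\in\R^d$,
\begin{gather*}
|D\Phi_t(z)|+|D\Phi_t(z)^{-1}|+|D^2\Phi_t(z)|\le C_M,\\
|\Phi_t(z)-\Phi_s(z)|+|D\Phi_t(z)-D\Phi_s(z)|\le C_M|t-s|^\alpha.
\end{gather*}
The first line is \cite[Proposition 11.11]{FV}. The second says that the solution
is $\alpha$-H\"older and is a Lipschitz function of its starting point in the
$\alpha$-H\"older norm; see also \cite[Section 2]{RS}. As usual, the drift is
handled by adjoining time to the driving path.

\subsection{Cameron--Martin shifts}
Let $(\CM,\|\cdot\|)$ be the Cameron--Martin space of $B$, and let
$h\mapsto\hat h$ be the linear isometry from $\CM$ onto the Gaussian space of $B$.
The Cameron--Martin formula \cite[Section 2.4]{Bog} states that
$\EE F(B+h)=\EE[F(B)e^{\hat h-\|h\|^2/2}]$ for Borel $F\ge0$. Consequently, for
every Borel set $E\subset\Omega$ and $h\in\CM$,
\begin{align}
e^{-\|h\|^2/2}\,\PP(E)&\le\tfrac12\PP(B+h\in E)+\tfrac12\PP(B-h\in E),
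\label{cm1}\\
\PP(E)&=\EE\big[\1_E(B+h)\,e^{-\hat h-\|h\|^2/2}\big].\label{cm2}
\end{align}
The first holds because $\cosh\hat h\ge1$. The second is the formula for the
shift $-h$ and $F=\1_E(\cdot+h)$.

For $0\le s<t\le1$, let $\phi_{s,t}$ be the \emph{ramp} that equals $0$ on $[0,s]$,
equals $1$ on $[t,1]$, and is linear on $[s,t]$.

\begin{lemma}\label{ramp}
There is a constant $\kappa=\kappa(H)$ such that $a\phi_{s,t}\in\CM$ and
$\|a\phi_{s,t}\|\le\kappa|a|(t-s)^{-H}$ for all $a\in\R^d$. In particular, every
piecewise linear path belongs to $\CM$.
\end{lemma}

\begin{proof}
It suffices to treat $d=1$. Write $v_+^\beta=v^\beta\1_{\{v>0\}}$. By \cite{MVN},
$B_u$ can be represented as $c_H\int_\R[(u-v)_+^{H-1/2}-(-v)_+^{H-1/2}]\,dW_v$ for
a Wiener process $W$. Hence, for $f\in L^2(0,\infty)$, the path
\[
u\mapsto\EE\Big[B_u\int_0^\infty f\,dW\Big]=c_H\int_0^u(u-v)^{H-1/2}f(v)\,dv
\]
lies in $\CM$ and has norm at most $\|f\|_{L^2}$. Take
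$f(v)=(v-s)_+^{1/2-H}-(v-t)_+^{1/2-H}$. It is square integrable because
$0<H<1$, and $\|f\|_{L^2}=C_H(t-s)^{1-H}$ by scaling. By the beta integral, the
corresponding path is a nonzero constant, depending only on $H$, times
$(u-s)_+-(u-t)_+=(t-s)\phi_{s,t}(u)$.
\end{proof}

\section{Small ball estimates}

For $\omega\in\Omega_\infty$, define the $d\times d$ matrix
\[
A_t(z)=D\Phi_t(z)^{-1}\,V(\Phi_t(z)).
\]
Both $A$ and its spatial derivative are continuous in $(t,z)$. Assumption
\ref{elliptic} gives $|V^{-1}|\le\lambda^{-1/2}$. By (R3), there is therefore a
constant $K=K(M)\ge1$ such that, on $\Omega_M$, the maps $\Phi_t$ and
$\Phi_t^{-1}$ are $K$-Lipschitz and
\begin{equation}\label{K}
\begin{gathered}
|X_t-X_s|\le K|t-s|^\alpha,\qquad |A_t(z)|\le K,\qquad |A_t(z)^{-1}|\le K,\\
|A_t(z)-A_s(z')|\le K\big(|t-s|^\alpha+|z-z'|\big).
\end{gathered}
\end{equation}

\begin{lemma}\label{ode}
Let $\omega\in\Omega_\infty$, with flow $\Phi$ and matrix $A$, and let $h$ be
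piecewise linear. Then $X_t(\omega+h)=\Phi_t(Z_t)$, where $Z$ is the unique
solution of
\begin{equation}\label{Z}
\dot Z_u=A_u(Z_u)\,\dot h_u,\qquad Z_0=x.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y^k$ solve \eqref{sde} with $\omega^k+h^k$ in place of $B$. Put
$Z^k_t=(\Phi^k_t)^{-1}(Y^k_t)$, and define $A^k$ from $\Phi^k$ as $A$ is defined
from $\Phi$. The ordinary chain rule gives
\[
Z^k_t=x+\int_0^tA^k_u(Z^k_u)\,\dot h^k_u\,du.
\]
By (R2) and (R3), $Z^k_t\to\Phi_t^{-1}(X_t(\omega+h))$ uniformly in $t$, and
$A^k\to A$ locally uniformly. Since $\dot h^k\to\dot h$ in $L^1$, we may pass to
the limit. Uniqueness holds because $A$ is Lipschitz in $z$.
\end{proof}

The next theorem takes the place of the upper bounds for densities. We shall
need it only for $n=1,2$.

\begin{theorem}\label{upper}
For all integers $M,n\ge1$ there is a constant $C$ such that, whenever
$0=t_0<t_1<\dots<t_n\le1$, $y\in\R^d$ and $r>0$,
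\[
\PP\Big(\Omega_M,\ \max_{1\le j\le n}|X_{t_j}-y|\le r\Big)
\le C\prod_{j=1}^n\frac{r^d}{(t_j-t_{j-1})^{dH}}.
\]
\end{theorem}

\begin{proof}
Call the event $E$. Choose $\theta\in(0,1)$ with
$K(\theta^\alpha+2nK\theta^H)\le\frac1{2K}$, and set
\[
\delta_j=\theta(t_j-t_{j-1}),\qquad
h_a=\sum_{j=1}^na_j\,\phi_{t_j-\delta_j,\,t_j}\quad\text{for }a\in(\R^d)^n.
\]
Let $Q=\{a:|a_j|\le\delta_j^H\text{ for all }j\}$. We claim that
\begin{equation}\label{claim}
a\in2Q,\quad\omega\in E,\quad\omega+h_a\in E
\qquad\Longrightarrow\qquad\max_j|a_j|\le8K^2r.
\end{equation}
Let $Z$ solve \eqref{Z} with $h=h_a$. By \eqref{K}, we have
$|Z_u-x|\le K\sum_j|a_j|\le2nK\theta^H$ for all $u$. Hence
$|A_u(Z_u)-A_{t_j}(x)|\le\frac1{2K}$ for $u\in[t_j-\delta_j,t_j]$, and
\[
|Z_{t_j}-Z_{t_{j-1}}|
=\Big|\frac1{\delta_j}\int_{t_j-\delta_j}^{t_j}A_u(Z_u)\,a_j\,du\Big|
\ge|A_{t_j}(x)a_j|-\frac{|a_j|}{2K}\ge\frac{|a_j|}{2K}.
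\]
On the other hand, $\Phi_{t_j}^{-1}$ is $K$-Lipschitz, so Lemma \ref{ode} gives
\[
|Z_{t_j}-x|\le K|X_{t_j}(\omega+h_a)-X_{t_j}(\omega)|\le2Kr,\qquad0\le j\le n.
\]
These two inequalities prove \eqref{claim}.

For any $\omega\in\Omega$, let $S(\omega)=\{a\in Q:\omega+h_a\in E\}$. If
$a,b\in S(\omega)$, then \eqref{claim} applies to $a-b$ and $\omega+h_b$. Thus
$S(\omega)$ is contained in a product of $n$ balls of radius $8K^2r$. By Lemma
\ref{ramp}, $\|h_a\|\le n\kappa$ on $Q$. Averaging \eqref{cm1} over the symmetric
set $Q$ now gives
\[
e^{-n^2\kappa^2/2}\,\PP(E)
\le\frac1{\vol Q}\int_Q\PP(B+h_a\in E)\,da
=\frac{\EE\vol S(B)}{\vol Q}
\le\prod_{j=1}^n\Big(\frac{8K^2r}{\delta_j^H}\Big)^d.\qedhere
\]
\end{proof}

\begin{corollary}\label{increment}
For every $M\ge1$ and $\epsilon\in(0,1)$ there is a constant $C$ such that
\[
\PP(\Omega_M,\ |X_t-X_s|\le r)\le Cr^d(t-s)^{-dH},
\qquad\epsilon\le s<t\le1,\quad r>0.
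\]
\end{corollary}

\begin{proof}
We may assume $r\le1$. On $\Omega_M$, the point $X_s$ lies in the closed ball of
radius $K$ about $x$, which is covered by $O(r^{-d})$ balls of radius $r$. If
$|X_t-X_s|\le r$, then $X_s$ and $X_t$ are both within $2r$ of one of the centers.
Apply Theorem \ref{upper} with $n=2$ to each center and sum.
\end{proof}

We close the section with the substitute for strict positivity of the density.

\begin{theorem}\label{lower}
For every $t\in(0,1]$ and $y\in\R^d$ there are $M<\infty$ and $c>0$ such that
\[
\PP(\Omega_M,\ |X_t-y|\le r)\ge cr^d,\qquad0<r\le1.
\]
\end{theorem}

\begin{proof}
We use the following consequence of \eqref{K} and Gronwall's lemma. If
$\dot Z_u=A_u(Z_u)v_u$ and $\dot Z'_u=A_u(Z'_u)v'_u$ on an interval, with the same
initial value, then
\begin{equation}\label{gronwall}
\|Z-Z'\|_\infty\le K\|v-v'\|_{L^1}\exp(K\|v\|_{L^1}).
\end{equation}
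Let $\mathcal G$ be the countable set of piecewise linear paths with rational
nodes and slopes.

\smallskip
\emph{Step 1. For every $\omega\in\Omega_\infty$ there are a rational $s\in(0,t)$,
a path $g\in\mathcal G$ and a vector $b$ with $|b|\le1$ such that}
\begin{equation}\label{hit}
X_t(\omega+g+b\phi_{s,t})=y.
\end{equation}
By Lemma \ref{ode}, we have to steer \eqref{Z} to $z=\Phi_t^{-1}(y)$ at time $t$.
Take a rational $s\in(0,t)$ so close to $t$ that
$\bar A=\frac1{t-s}\int_s^tA_u(z)\,du$ is invertible. Solve
$\dot Z_u=A_u(Z_u)b/(t-s)$ backwards from $Z_t=z$, and put $F(b)=Z_s$. The map $F$
is $C^1$, with $F(0)=z$ and $DF(0)=-\bar A$. By the inverse function theorem,
$U=\{F(b):|b|\le1\}$ is a neighborhood of $z$.

It remains to reach $U$ at time $s$. On $[0,s]$, the segment
$\ell_u=x+u(z-x)/s$ from $x$ to $z$ solves $\dot\ell_u=A_u(\ell_u)v_u$ with the
continuous control $v_u=A_u(\ell_u)^{-1}(z-x)/s$. Choose $g\in\mathcal G$, constant
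on $[s,1]$, with $\dot g$ close to $v$ in $L^1(0,s)$. By \eqref{gronwall}, the
solution of \eqref{Z} with $h=g$ then satisfies $Z_s\in U$, say $Z_s=F(b)$ with
$|b|\le1$. The solution with $h=g+b\phi_{s,t}$ has $Z_t=z$, which is \eqref{hit}.

\smallskip
\emph{Step 2. Averaging.}
Given an integer $m\ge1$, a rational $s\in(0,t)$ and $g\in\mathcal G$, put
$h_a=g+a\phi_{s,t}$ for $a\in Q=\{a\in\R^d:|a|\le2\}$. By Lemma \ref{ode} and
\eqref{gronwall}, the map $a\mapsto X_t(\omega+h_a)$ is Lipschitz on $Q$, with a
constant $\Lambda\ge1$ that is the same for all $\omega\in\Omega_m$. In particular
the set
\[
G=\Big\{\omega\in\Omega_m:\ \min_{|b|\le1}|X_t(\omega+h_b)-y|=0\Big\}
\]
is Borel. By Step 1, these countably many sets cover $\Omega_\infty$. Fix
$(m,s,g)$ with $\PP(G)>0$, and use (R2) to find $M$ with
$\Omega_m+h_a\subset\Omega_M$ for all $a\in Q$.

Let $E=\Omega_M\cap\{|X_t-y|\le r\}$. For $\omega\in G$, the set
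$\{a\in Q:\omega+h_a\in E\}$ contains a ball of radius $r/\Lambda$. Choose versions
of $\hat h_a$ that are affine in $a$, so that
$\rho=\min_{a\in Q}\exp(-\hat h_a-\|h_a\|^2/2)$ is a strictly positive random
variable. Averaging \eqref{cm2} over $Q$ gives
\[
\PP(E)\ge\EE\Big[\rho\,\frac{\vol\{a\in Q:B+h_a\in E\}}{\vol Q}\Big]
\ge\EE[\rho\1_G]\Big(\frac r{2\Lambda}\Big)^d.\qedhere
\]
\end{proof}

\section{Fractal dimensions of the solution}

For a finite measure $\mu$ and $\gamma\ge0$, let
$\ce_\gamma(\mu)=\iint|u-v|^{-\gamma}\mu(du)\mu(dv)$. Frostman's criterion says
that a compact set carrying a nonzero measure with $\ce_\gamma(\mu)<\infty$ has
Hausdorff dimension at least $\gamma$. Also $\dimH\le\dimP\le\dimB$ for bounded
sets, where $\dimB$ is the upper box-counting dimension. Both facts can be found
in \cite{Falconer}. Below, constants may depend on $M$, $\epsilon$, $\alpha$ and
$\gamma$. Recall that $\alpha$ can be taken arbitrarily close to $H$.

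\subsection{Hausdorff dimension of sample paths}

\begin{theorem}\label{range}
Almost surely, $\dimH X([0,1])=\min\{d,1/H\}$.
\end{theorem}

\begin{proof}
On $\Omega_M$, the set $X([0,1])$ is covered by $k$ balls of radius
$Kk^{-\alpha}$, for every $k$. So its dimension is almost surely at most
$\min\{d,1/\alpha\}$. Letting $\alpha\uparrow H$ gives the upper bound.

Let $0<\gamma<\min\{d,1/H\}$, $s,t\in[\frac12,1]$ and $\tau=|t-s|>0$. By Corollary
\ref{increment},
\begin{align*}
\EE\big[\1_{\Omega_M}|X_t-X_s|^{-\gamma}\big]
&=\gamma\int_0^\infty\PP(\Omega_M,\ |X_t-X_s|\le r)\,\frac{dr}{r^{\gamma+1}}\\
&\le C\int_0^\infty\min\{1,r^d\tau^{-dH}\}\,\frac{dr}{r^{\gamma+1}}
=C'\tau^{-\gamma H}.
\end{align*}
This is integrable over $[\frac12,1]^2$. Hence the image under $X$ of Lebesgue
measure on $[\frac12,1]$ has finite $\gamma$-energy almost surely on each
$\Omega_M$. Frostman's criterion gives the lower bound.
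\end{proof}

The graph is treated in the same way.

\begin{theorem}
Almost surely, the graph $\{(t,X_t):t\in[0,1]\}$ has Hausdorff dimension
$\min\{1/H,\,1+d(1-H)\}$.
\end{theorem}

\begin{proof}
On $\Omega_M$, the graph over an interval of length $1/k$ is covered by one cube of
side $Ck^{-\alpha}$, and also by $Ck^{d(1-\alpha)}$ cubes of side $1/k$. This gives
the upper bound. If $dH\ge1$, the lower bound follows by projection from Theorem
\ref{range}. If $dH<1$, take $d<\gamma<1+d(1-H)$. With $s,t,\tau$ as above,
\[
\EE\big[\1_{\Omega_M}\max\{\tau,|X_t-X_s|\}^{-\gamma}\big]
\le C\int_\tau^\infty r^d\tau^{-dH}\,\frac{dr}{r^{\gamma+1}}
=C'\tau^{d(1-H)-\gamma}.
\]
This is again integrable, and Frostman's criterion applies.
\end{proof}

\subsection{Hausdorff dimension of level sets}
Fix $y\in\R^d$ and $\epsilon\in(0,1)$, and put $I=[\epsilon,1]$.

\begin{lemma}\label{levelupper}
If $dH>1$, then $L_y=\varnothing$ almost surely. If $dH<1$, then
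$\dimB L_y\le1-dH$ almost surely.
\end{lemma}

\begin{proof}
Divide $I$ into $2^k$ equal closed intervals, and let $\nu_k$ be the number of them
that meet $L_y$. On $\Omega_M$, the left endpoint $t$ of such an interval
satisfies $|X_t-y|\le K2^{-k\alpha}$. Theorem \ref{upper} with $n=1$ gives
\[
\EE[\1_{\Omega_M}\nu_k]\le C2^{k(1-d\alpha)}.
\]
If $dH>1$, take $\alpha>1/d$ and let $k\to\infty$. We get
$\PP(\Omega_M,\,L_y\ne\varnothing)=0$ for every $M$. If $dH<1$ and $\beta>1-dH$,
take $\alpha$ with $\beta>1-d\alpha$. Then $\sum_k2^{-k\beta}\nu_k<\infty$ almost
surely on every $\Omega_M$, so $\dimB L_y\le\beta$ almost surely.
\end{proof}

\begin{lemma}\label{levellower}
If $dH<1$, then $\dimH L_y\ge1-dH$ with positive probability.
\end{lemma}

\begin{proof}
By Theorem \ref{lower}, the Borel sets
\[
T_M=\big\{t\in I:\ k^d\,\PP(\Omega_M,\,|X_t-y|\le1/k)\ge1/M
\text{ for all integers }k\ge1\big\}
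\]
increase to $I$. Fix $M$ with $c:=\vol(T_M)/M>0$, and define random measures on
$I$ by
\[
\mu_k(dt)=k^d\,\1_{\Omega_M}\1_{\{|X_t-y|\le1/k\}}\,dt.
\]
Then $\EE\mu_k(I)\ge c$. For $0\le\gamma<1-dH$, Theorem \ref{upper} with $n=2$
gives
\[
\EE\,\ce_\gamma(\mu_k)\le C\int_I\int_I|t-s|^{-\gamma-dH}\,ds\,dt
=:C_\gamma<\infty.
\]
Since $\ce_0(\mu_k)=\mu_k(I)^2$, the Paley--Zygmund inequality yields
$\PP(\mu_k(I)\ge c/2)\ge2p$, where $p=c^2/(8C_0)$. Fix $\gamma\in(0,1-dH)$. By
Markov's inequality, each of the events
\[
\{\mu_k(I)\ge c/2,\ \ \ce_\gamma(\mu_k)\le C_\gamma/p\}
\]
has probability at least $p$. So, with probability at least $p$, infinitely many
of them occur.

Fix such an outcome. Along these indices the masses are bounded, because
$\mu_k(I)^2\le\ce_\gamma(\mu_k)$. A subsequence therefore converges weakly to a
measure $\mu$ on $I$ with $\mu(I)\ge c/2$. Its $\gamma$-energy is finite by lower
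semicontinuity, and it is carried by $L_y$ because $X$ is continuous. Frostman's
criterion gives $\PP(\dimH L_y\ge\gamma)\ge p$. As $p$ does not depend on $\gamma$,
we may let $\gamma\uparrow1-dH$.
\end{proof}

Theorem \ref{range} and Lemmas \ref{levelupper} and \ref{levellower} together
prove Theorem \ref{main}.

\end{document}
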